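\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent {\bf Proof.}}{\rule{3mm}{3mm}\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Odd}{\operatorname{Odd}}
\newcommand{\JCTB}{{\it J. Combin. Theory Ser. B}, }

\begin{document}

\title{Short circuit covers of signed graphs from $\Z_3$-flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a signed graph in which every edge lies in a signed circuit, and let $SCC(G)$ be the least total length of a family of signed circuits covering $G$. Cheng, Lu, Luo and Zhang proved that $SCC(G)\le \frac{14}{3}|E|$. Wu and Ye lowered the coefficient to $\frac{19}{6}$ and asked whether it can be lowered to $2$. We prove that
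$$SCC(G)~\le~\min\Big\{\frac{19}{9}|E|,\ |E|+\frac73|V|\Big\}.$$
For graphs of maximum degree at most three we answer the question of Wu and Ye affirmatively. For graphs without two disjoint unbalanced circuits we obtain the sharp bound $\frac53|E|$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Our general reference for graphs is \cite{BM}, and signed graphs are introduced in Section~\ref{S:notation}. Loops and parallel edges are allowed. The {\em length} of a family of circuits is the sum of their numbers of edges, and $SCC(G)$ is the least length of a family that covers all edges of $G$.

For an ordinary bridgeless graph, Bermond, Jackson and Jaeger \cite{BJJ} and Alon and Tarsi \cite{AT} used nowhere-zero flows to show that $SCC(G)\le\frac53|E|$, and Fan \cite{Fan98} showed that $SCC(G)\le |E|+|V|-1$.

\medskip
For signed graphs, where the cover consists of signed circuits, the first bound was $11|E|$. It is due to M\'a\v{c}ajov\'a, Raspaud, Rollov\'a and \v{S}koviera \cite{MRRS}, and it was soon followed by the next result.

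\begin{theorem}\label{T:CLLZ}
{\rm (Cheng, Lu, Luo and Zhang \cite{CLLZ})}
If $G$ is an s-bridgeless signed graph with negativeness $\epsilon_N>0$, then
$$SCC(G)\le |E|+3|V|+\min\{\tfrac23|E|+\tfrac43\epsilon_N-7,\ |V|+2\epsilon_N-8\}.$$
If in addition $G$ is $2$-edge-connected and $\epsilon_N$ is even, then
$$SCC(G)\le |E|+2|V|+\min\{\tfrac23|E|+\tfrac13\epsilon_N-4,\ |V|+\epsilon_N-5\}.$$
\end{theorem}

Theorem~\ref{T:CLLZ} gives $SCC(G)\le\frac{14}{3}|E|$. The coefficient was reduced to $\frac{25}{6}$ by Chen and Fan \cite{CF}, and to $\frac{11}{3}$ by Kaiser, Lukot'ka, M\'a\v{c}ajov\'a and Rollov\'a \cite{KLMR}. The best earlier bound known to us is the following.

\begin{theorem}\label{T:WY}
{\rm (Wu and Ye \cite{WY})}
Every s-bridgeless signed graph $G$ has $SCC(G)\le\frac{19}{6}|E|$. If $G$ is $2$-edge-connected and has even negativeness, then $SCC(G)\le\frac83|E|$.
\end{theorem}

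Among cubic signed graphs, the coefficient $\frac{26}{9}$ is known for the $2$-edge-connected ones \cite{WYcubic}, and $\frac{20}{9}$ for the $3$-edge-colorable ones \cite{XLH}. Our general coefficient is smaller than all of these.

\begin{theorem}\label{T:main}
Let $G$ be an s-bridgeless signed graph.

(1) Without further assumptions,
$$SCC(G)~\le~\min\Big\{\frac{19}{9}|E|,\ |E|+\frac73|V|\Big\}.$$

(2) If $G$ has maximum degree at most three, then $SCC(G)\le 2|E|$. If $G$ is simple and cubic, then $SCC(G)\le\frac{17}{9}|E|$.

(3) If $G$ has no two vertex-disjoint unbalanced circuits, then $SCC(G)\le\frac53|E|$, and this coefficient is best possible.
\end{theorem}

A connected s-bridgeless signed graph with $\epsilon_N>0$ has $\epsilon_N\ge2$ and $|E|\ge|V|+1$. For such a graph, $|E|+\frac73|V|$ is therefore below both bounds of Theorem~\ref{T:CLLZ} once $|V|>8$.

Wu and Ye \cite{WY} asked whether $SCC(G)\le2|E|$ always holds. Part (2) confirms this for subcubic graphs, with no assumption on connectivity or negativeness. We do not settle their question for larger degrees. Nor do we determine the optimal general coefficient, which is asked for in \cite{XLH}; Theorem~\ref{T:main} places it between $\frac53$ and $\frac{19}{9}$.

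%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and terminology for circuits and flows}\label{S:notation}

In a {\em signed graph} $G=(V,E)$ every edge $e$ has a sign $\sigma(e)=\pm1$. We write $E_N(H)$ for the set of negative edges of a subgraph $H$, and $\delta(U)$ for the set of edges with exactly one end in $U\subseteq V$. Edge sets are identified with the subgraphs they form, and {\em disjoint} subgraphs are vertex-disjoint. A {\em circuit} is a connected $2$-regular graph. It is {\em balanced} if it has an even number of negative edges, and {\em unbalanced} otherwise. A graph is balanced if all its circuits are.

A {\em lollipop with tip $y$} consists of an unbalanced circuit $N$ and a path, possibly trivial, that starts at $y$ and meets $N$ exactly in its last vertex. A {\em barbell} is the union of two lollipops with the same tip that have no other vertex and no edge in common. It is {\em short} if its two circuits share a vertex, and {\em long} otherwise. The {\em signed circuits} are the balanced circuits and the barbells. We call $G$ {\em s-bridgeless} if each edge lies in a signed circuit. In that case $SCC(G)$ is the least length of a family of signed circuits covering $E$.

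An {\em orientation} gives the two half-edges $h,h'$ of each edge $e$ values $\tau(h),\tau(h')\in\{1,-1\}$ with $\tau(h)\tau(h')=-\sigma(e)$. The {\em incidence matrix} $A=(a_{ve})$ is defined by letting $a_{ve}$ be the sum of $\tau$ over the half-edges of $e$ at $v$. A function $f$ from $E$ to an abelian group has {\em boundary} $\partial f(v)=\sum_e a_{ve}f(e)$, and it is a {\em flow} if $\partial f=0$. Its {\em support} $\supp f$ is the set of edges on which it is nonzero, and it is {\em nowhere-zero} if $\supp f=E$. We may reverse an edge if we also negate its value. {\em Switching} at $v$ negates $\tau$ on the half-edges at $v$ and changes the signs accordingly. It preserves flows and the balance of circuits, and any balanced subgraph can be made all-positive by switchings. The {\em negativeness} $\epsilon_N$ is the least number of negative edges attainable by switchings.

Each lollipop carries an integer function with values $\pm1$ on its circuit and $\pm2$ on its path, whose boundary is $\pm2$ at the tip and $0$ elsewhere. Each signed circuit $Q$ is the support of an integer flow $\chi_Q$, with values $\pm1$ on the circuits of $Q$ and $\pm2$ on its path, if it has one. In particular, $\chi_Q$ is nonzero modulo $3$ on every edge of $Q$. A signed graph is s-bridgeless exactly when it has a nowhere-zero integer flow. See Bouchet \cite{Bouchet} for these facts.

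Summing the boundary of a flow $\varphi$ over a set $U\subseteq V$ gives
\begin{equation}\label{E:cut}
\sum_{e\in\delta(U)}\pm\varphi(e)+\sum_{e\in E_N(G[U])}\pm2\varphi(e)=0 .
\end{equation}
A subgraph is {\em even} if all its degrees are even, and {\em doubly even} if it also has an even number of negative edges. For an integer flow $\varphi$, let $\Odd(\varphi)$ be the set of edges with odd value. By (\ref{E:cut}), $\Odd(\varphi)$ is doubly even. In particular, $\varphi$ is even on every bridge.

\begin{lemma}\label{L:basic}
Let $G$ be a signed graph.

(1) An edge set containing no signed circuit has at most $|V|$ elements.

(2) An even subgraph containing no balanced circuit and no short barbell is a union of disjoint unbalanced circuits.

(3) If $G$ has no two disjoint unbalanced circuits, then every doubly even subgraph decomposes into balanced circuits and short barbells.
\end{lemma}

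\begin{proof}
If two distinct circuits share at least two vertices, then their union contains a theta graph, and one of the three circuits of a theta graph is balanced. Two unbalanced circuits sharing exactly one vertex form a short barbell. This proves (2). Two disjoint unbalanced circuits in one component extend to a long barbell. So in (1) each component has at most one circuit, and the bound follows. For (3), remove balanced circuits and short barbells as long as possible. By (2), at most one unbalanced circuit remains, and by parity none does.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lemmas and outline of the proof}\label{S:outline}

The proofs of Theorems~\ref{T:CLLZ} and \ref{T:WY} cover a bridgeless subgraph of positive edges and then deal with the remaining edges. We use a different division of $G$, modeled on the use of $6$-flows for ordinary graphs, as in \cite{Fan92}.

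\begin{definition}
A {\em good pair} of $G$ consists of a family $\mathcal C$ of edge-disjoint signed circuits and a $\Z_3$-flow $f$ such that $E(\mathcal C)\cup\supp f=E(G)$.
\end{definition}

Theorem~\ref{T:main} rests on two lemmas.

\begin{lemma}\label{L:pair}
Every s-bridgeless signed graph has a good pair.
\end{lemma}

\begin{lemma}\label{L:three}
Let $H$ be a signed graph with a nowhere-zero $\Z_3$-flow.

(1) $SCC(H)\le\frac53|E(H)|$.

(2) If $H$ has maximum degree at most three, then $SCC(H)\le\frac32|E(H)|$.
\end{lemma}

Lemma~\ref{L:three} is proved in Section~\ref{S:three} and Lemma~\ref{L:pair} in Section~\ref{S:pair}. They are combined in Section~\ref{S:final} as follows. The flow of a good pair can be adjusted so that it vanishes on a third of $E(\mathcal C)$. We then take the members of $\mathcal C$ together with a short cover of the support of the flow.

We use four known results. The first is a rooted form of Seymour's $6$-flow theorem \cite{Seymour}.

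\begin{theorem}\label{T:rooted}
{\rm (DeVos and Nurse \cite{DN})}
Let $r$ be a vertex of a $2$-edge-connected ordinary graph. There is a nowhere-zero $\Z_2\times\Z_3$-flow $(f_2,f_3)$ such that $f_2$ vanishes on all edges at $r$.
\end{theorem}

\begin{theorem}\label{T:six}
{\rm (DeVos, Li, Lu, Luo, Zhang and Zhang \cite{DLLLZZ})}
Every s-bridgeless signed graph has a nowhere-zero $\Z_2\times\Z_3$-flow $(f_2,f_3)$ such that $\supp f_2$ is doubly even.
\end{theorem}

Theorem~\ref{T:six} does not directly provide a good pair. The paths needed to join up the unbalanced circuits of $\supp f_2$ may have to run along its other circuits. We will apply the theorem only to parts of $G$ that have no two disjoint unbalanced circuits.

\begin{theorem}\label{T:EJ}
{\rm (Edmonds and Johnson \cite{EJ}; see \cite[Chapter 36]{Schrijver})}
Let $A$ be the incidence matrix of an oriented signed graph and let $b\in\Z^V$. A vector $x\in[0,1]^E$ with $Ax=b$ is a convex combination of $0$-$1$ solutions of this system if and only if
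$$\sum_{e\in\delta(U)\setminus X}x_e+\sum_{e\in X}(1-x_e)\ge1$$
whenever $U\subseteq V$, $X\subseteq\delta(U)$ and $|X|+\sum_{v\in U}b_v$ is odd.
\end{theorem}

\begin{theorem}\label{T:matching}
{\rm (Sch\"onberger \cite{Schonberger})}
Each edge of a bridgeless cubic graph belongs to some perfect matching, and hence is also avoided by some perfect matching.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Signed circuit covers of graphs with nowhere-zero $\Z_3$-flows}\label{S:three}

We first pass to integer flows. Xu and Zhang \cite{XZ} showed that a bridgeless signed graph with a nowhere-zero $\Z_3$-flow has a nowhere-zero integer $3$-flow. We need to know how often each value occurs, and we must allow bridges.

\begin{lemma}\label{L:lift}
If $H$ has a nowhere-zero $\Z_3$-flow, then it has a random integer flow $\varphi$ with the following properties. On an edge that is not a bridge, $|\varphi|=1$ with probability $\frac23$ and $|\varphi|=2$ with probability $\frac13$. On a bridge, $|\varphi|\in\{2,4\}$.
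\end{lemma}

\begin{proof}
Orient $H$ so that the given flow is $-1$ on the bridges and $1$ elsewhere. Replace each bridge by two parallel copies with the same orientation. The resulting graph $H'$ is bridgeless, and the all-one vector $\mathbf 1$ is a $\Z_3$-flow of $H'$. Thus $b=\frac13A\mathbf 1$ is integral, where $A$ is the incidence matrix of $H'$. Moreover $\sum_{v\in U}b_v\equiv|\delta(U)|\pmod2$ for every $U$.

For $x=\frac13\mathbf 1$, the left side of an inequality in Theorem~\ref{T:EJ} equals $(|\delta(U)|+|X|)/3$. The numerator is odd, and it is not $1$ since $H'$ is bridgeless. So the inequality holds. Hence there is a random $0$-$1$ vector $\xi$ with $A\xi=b$ and mean $\frac13\mathbf 1$. Then $\mathbf 1-3\xi$ is an integer flow of $H'$. Adding the values on the two copies of each bridge gives a flow $\varphi$ of $H$. Its value on a bridge lies in $\{2,-1,-4\}$ and is even.
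\end{proof}

We will simplify this flow by repeatedly adding or subtracting flows $\chi_Q$. Decompositions into such flows were applied to covers by M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS}. The next lemma lets us pick $Q$ so that each value on $Q$ is either erased or doubled.

\begin{lemma}\label{L:halve}
Let $\varphi$ be an integer flow with $\Odd(\varphi)\neq\emptyset$. There is a signed circuit $Q$ such that $\varphi$ is odd on the circuits of $Q$ and, if $Q$ is a long barbell, $\varphi\equiv2\pmod4$ on its path.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:basic}(2), we may assume that $\Odd(\varphi)$ consists of disjoint unbalanced circuits $N_1,\dots,N_k$. Consider the subgraph formed by the edges with $\varphi\not\equiv0\pmod 4$. Let $K$ be its component containing $N_1$, and put $U=V(K)$. Reading (\ref{E:cut}) modulo $4$, we see that $G[U]$ has an even number of negative edges with odd value. So $K$ contains a second circuit $N_j$. A shortest path in $K$ from $N_1$ to $N_2\cup\dots\cup N_k$ has no edge in $\Odd(\varphi)$, and it completes the required barbell.
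\end{proof}

\noindent{\bf Proof of Lemma~\ref{L:three}(1).}
Put
$$p(0)=p(8)=0,\qquad p(4)=1,\qquad p(2)=\tfrac32,\qquad p(1)=\tfrac74 ,$$
so that
\begin{equation}\label{E:potential}
p(k)=1+\tfrac12\big(p(0)+p(2k)\big)\qquad(k=1,2,4).
\end{equation}
For a flow $\varphi$ with values in $\{0,\pm1,\pm2,\pm4,\pm8\}$, let $p(\varphi)=\sum_e p(|\varphi(e)|)$. Since $\frac23p(1)+\frac13p(2)=\frac53$ and $p(2),p(4)\le\frac53$, Lemma~\ref{L:lift} gives a flow $\varphi_0$ with $p(\varphi_0)\le\frac53|E(H)|$. Its absolute values are $2$ or $4$ on the bridges, and $1$ or $2$ elsewhere.

Start with $\varphi=\varphi_0$, and repeat the following step as long as $\varphi$ has a value not divisible by $4$. Let $\lambda\in\{1,2\}$ be the least nonzero value of $|\varphi|$, and apply Lemma~\ref{L:halve} to the integer flow $\varphi/\lambda$. The resulting signed circuit $Q$ satisfies $|\varphi(e)|=\lambda|\chi_Q(e)|$ for all $e\in E(Q)$. So on each edge $e$ of $Q$, one of the two flows $\varphi\pm\lambda\chi_Q$ has value $0$ and the other has value $2\varphi(e)$. By (\ref{E:potential}), the average of $p$ over these two flows is $p(\varphi)-|E(Q)|$. Record $Q$, and replace $\varphi$ by one of the two flows that minimizes $p$.

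Since $p\ge0$, the process stops, and the recorded signed circuits have total length at most $p(\varphi_0)$. At the end $\varphi/4$ is an integer flow. Thus $\varphi$ is divisible by $4$ everywhere and by $8$ on the bridges. Every edge has therefore changed its value, and so lies in a recorded signed circuit.~$\Box$

\medskip
For part (2) we will write a $\Z_3$-flow as a sum of flows on signed circuits, using no edge more than twice. It is convenient to do this first in an unsigned setting.

\begin{definition}
Let $\Gamma$ be an ordinary graph with all degrees equal to $1$ or $3$. A {\em piece} of $\Gamma$ is a subgraph that is either
\begin{itemize}
\item a circuit of even length, or
\item a nontrivial path, each end of which is a leaf of $\Gamma$ or has a circuit of odd length attached to it, where the attached circuits are disjoint and meet the path only in the respective ends.
\end{itemize}
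The edges of a piece carry labels $\pm1\in\Z_3$, which are opposite at each vertex of degree $2$ of the piece and equal at each vertex of degree $3$. A {\em thin decomposition} of $\Gamma$ is a family of pieces such that each edge lies either in exactly one piece, with label $1$, or in exactly two pieces, with label $-1$ in both.
\end{definition}

Each subgraph of the two kinds above has exactly two labelings, and they are negatives of each other. A family of pieces is a thin decomposition precisely when it uses each edge at most twice and the labels on each edge add up to $1$ in $\Z_3$.

\begin{lemma}\label{L:procedure}
Let $\Gamma$ be a loopless graph with all degrees $1$ or $3$, and let $M$ be an edge set containing exactly one edge at each vertex of degree $3$. Then $\Gamma$ has a thin decomposition in which each edge of $M$ is used once. Moreover, any one specified pendant edge outside $M$ can be required to be used once, or to be used twice.
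\end{lemma}

\begin{proof}
We start with the function $\rho=1$ from $E(\Gamma)$ to $\Z_3$, and subtract the labels of pieces until $\rho=0$. The nontrivial components of $\Gamma-M$ are circuits and paths between leaves.

{\bf Stage 1.} Subtract each path component and each circuit of even length of $\Gamma-M$, with either labeling. On these components $\rho$ now alternates between $0$ and $-1$.

Call a circuit of odd length of $\Gamma-M$ {\em pending} until it has been used. The following holds now and will be maintained:
\begin{itemize}
\item[$(*)$] $\rho=1$ on all edges at the vertices of pending circuits, and every other vertex of degree $3$ meets either no edge of $\supp\rho$, or exactly two, with opposite values.
\end{itemize}
By $(*)$, the edges of $\supp\rho$ outside the pending circuits form disjoint circuits of even length and paths. We call these paths {\em strands}. The ends of a strand are leaves or vertices of pending circuits, and each vertex of a pending circuit is an end of exactly one strand.

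{\bf Stage 2.} Let $N$ be a pending circuit. It has an odd number of vertices, so some strand $P$ joins it to a leaf or to another pending circuit $N'$. Subtract the piece $N\cup P$ or $N\cup P\cup N'$, labeled so as to agree with $\rho$ on $P$. Then $\rho$ becomes $0$ on $P$ and on the circuit edges at the ends of $P$. At each other vertex of $N$ (and of $N'$), the two circuit edges receive the values $0$ and $-1$, and the edge of $M$ keeps the value $1$. Hence $(*)$ persists. Repeat until no circuit is pending.

{\bf Stage 3.} Now $\supp\rho$ consists of circuits of even length and paths between leaves. Subtract them, labeled by $\rho$.

An edge of $M$ is used exactly once. Any other edge is first used together with its component of $\Gamma-M$, and it is used once more exactly if its first label is $-1$. A pendant edge outside $M$ lies on a path component, so its first label can be chosen freely in Stage 1.
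\end{proof}

\begin{lemma}\label{L:pendant}
Let $\Gamma$ be obtained from a connected bridgeless graph $L$, possibly a single vertex, by attaching $t\ge1$ pendant edges so that every vertex of $L$ has degree $3$. Let $h$ be one of these edges, and let $k\in\{1,2\}$. Then $\Gamma$ has a thin decomposition that uses $h$ exactly $k$ times.
\end{lemma}

\begin{proof}
If $t\ge2$, add a circuit through the $t$ leaves. This gives a bridgeless cubic graph, which has a perfect matching avoiding $h$ by Theorem~\ref{T:matching}. Restrict the matching to $\Gamma$ and apply Lemma~\ref{L:procedure}.

Let $t=1$. If $L$ is a loop, then $\Gamma$ is itself a piece, and we use it $k$ times. Otherwise let $s$ be the end of $h$ in $L$, and let $e_1,e_2$ be the edges of $L$ at $s$. Suppressing $s$ in $L$ merges them into an edge $e$ of a bridgeless cubic graph $K$. For $k=1$, add $h$ to a perfect matching of $K$ avoiding $e$, and apply Lemma~\ref{L:procedure}.

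For $k=2$, let $M$ be a perfect matching of $K$ containing $e$. Split the vertex $s$ of $L$ into two leaves. In the resulting graph, carry out Stage 1 with the edge set $(M\setminus\{e\})\cup\{e_1,e_2\}$, and consider the strand that begins with $e_1$.

{\bf Case 1.} The strand ends on a pending circuit.

Use this strand first in Stage 2, and complete the procedure. Then $e_1$ and $e_2$ are each used once, with label $1$, and they lie in different pieces. Restore $s$, and extend both pieces by $h$ with label $-1$.

{\bf Case 2.} The strand ends with $e_2$.

Let $W$ be the set of vertices on the circuits of even length of $K-M$. Let $X$ and $Y$ be the sets of edges with $\rho=-1$ and $\rho=0$, respectively. Both are perfect matchings of $W$. The strand corresponds to a circuit $D$ of $K[W]$ through $e$ that alternates between $M$ and $X$. Put $M'=M\bigtriangleup E(D)$ and $X'=X\bigtriangleup E(D)$. Then $M'$ is a perfect matching of $K$. Its complement consists of the old circuits of odd length and of circuits alternating between $X'$ and $Y$.

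Run the procedure afresh on $K$ and $M'$, giving the edges of $Y$ the label $1$ in Stage 1. After that stage $D$ is a component of $\supp\rho$, and it is left untouched until it is subtracted in Stage 3. Thus $e\in X'$ lies in two pieces, both of which are circuits of even length. In each of them subdivide $e$ by $s$, attach $h$, and give $e_1,e_2,h$ the label $-1$. This produces two pieces of $\Gamma$ and completes the decomposition.
\end{proof}

\begin{lemma}\label{L:thin}
Let $f$ be a nowhere-zero $\Z_3$-flow of a signed graph $H$ of maximum degree at most three. Then $f=g_1+\dots+g_q$, where each $g_i$ is a $\Z_3$-flow whose support is a signed circuit, and every edge lies in at most two of these supports.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected and has an edge. It has no vertex of degree $1$. If it is a circuit, then it is balanced and we take $g_1=f$. Otherwise suppress the vertices of degree $2$, multiplying the signs of merged edges. This preserves flows and signed circuits, so we may assume that $H$ is cubic. Reverse edges so that $f=1$. At each vertex the three values of $\tau$ add up to $0$ modulo $3$, so they are equal. After switching, $\tau=1$ everywhere and all edges are negative. Now the labels of any piece form a $\Z_3$-flow whose support is a signed circuit. It suffices to find a thin decomposition of the underlying graph.

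If there is no bridge, use Theorem~\ref{T:matching} and Lemma~\ref{L:procedure}. Otherwise cut every bridge into two pendant edges. The resulting parts are as in Lemma~\ref{L:pendant}, and they are arranged in a tree. Decompose one part, and then attach the others one at a time. When attaching a part along a bridge, choose its decomposition so that the two halves of the bridge are used equally often. The pieces through these halves have equal labels there, so we can join them in pairs. Each union is a piece, because its two constituents lie on different sides of a bridge.
\end{proof}

\noindent{\bf Proof of Lemma~\ref{L:three}(2).}
We use induction on $m=|E(H)|$. Write the given flow as $f=g_1+\dots+g_q$ by Lemma~\ref{L:thin}, and let $Q_i=\supp g_i$. Suppose that $d$ edges are used twice. The $Q_i$ form a cover of length $m+d$, so we are done if $d\le m/2$.

Otherwise $2d>\frac23(m+d)$. Then for some $i$, more than two thirds of the edges of $Q_i$ are used twice. Two nonzero elements of $\Z_3$ with sum $f(e)\neq0$ both equal $-f(e)$, so $f+g_i$ vanishes on all these edges. Cover $\supp(f+g_i)$ by induction and add $Q_i$. This gives a cover of $H$ of length at most
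$$\tfrac32\big(m-\tfrac23|E(Q_i)|\big)+|E(Q_i)|=\tfrac32m. \qquad\Box$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{L:pair}}\label{S:pair}

A subgraph, or a family of subgraphs, {\em hits} a circuit if it contains a vertex of that circuit. The first lemma reduces our task to hitting the unbalanced circuits with edge-disjoint barbells.

\begin{lemma}\label{L:ground}
Let $G$ be s-bridgeless, and let $\mathcal B$ be a possibly empty family of edge-disjoint barbells that hits every unbalanced circuit other than a loop. Then $G$ has a good pair $(\mathcal C,f)$ in which $\mathcal C$ consists of $\mathcal B$ and some balanced circuits.
\end{lemma}

\begin{proof}
Let $W=V(\mathcal B)$, and switch so that all negative edges of $G-W$ are loops. We form an ordinary graph $G^\circ$ on $(V\setminus W)\cup\{r\}$, where $r$ is a new vertex. Keep the positive edges of $G-W$ with their orientations. For each $v\notin W$, turn every edge $e$ from $v$ to $W$, and every negative loop $e$ at $v$, into an edge $vr$. Orient it so that $a_{ve}$ is unchanged modulo $3$.

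Suppose that $e$ is a bridge of $G^\circ$, and let $X$ be a side of it that does not contain $r$. Then $X$ spans an all-positive component of $G-e$. In $G$, the edge $e$ is either a negative loop at a vertex of $X$ or a bridge with one end in $X$. In both cases $e$ lies in no signed circuit, a contradiction. So $G^\circ$ is bridgeless.

Apply Theorem~\ref{T:rooted} to the components of $G^\circ$ to obtain a nowhere-zero flow $(f_2,f_3)$ with $f_2=0$ on the edges at $r$. Then $\supp f_2$ is an all-positive even subgraph of $G-W$. Decompose it into circuits, and add these to $\mathcal B$ to form $\mathcal C$.

Extend $f_3$ to $G$ by the value $1$ on the edges of $G[W]$. It is nonzero outside $E(\mathcal C)$, and its boundary vanishes outside $W$. Every $w\in W$ is the tip of a lollipop inside a member of $\mathcal B$. That lollipop carries a $\Z_3$-valued function whose boundary is nonzero at $w$ and zero elsewhere. Adding suitable multiples of these functions to $f_3$ gives a flow $f$ that agrees with $f_3$ outside $E(\mathcal B)$.
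\end{proof}

The next lemma finds such barbells, except that one lollipop may be left unpaired. In its proof, and again afterwards, we choose a subgraph so that a component of its complement is maximal. This device is familiar from work on nonseparating circuits, such as \cite{TT}. Joining unbalanced circuits in pairs by edge-disjoint paths is also a step in \cite{CLLZ,WY}.

\begin{lemma}\label{L:hit}
Let $y$ be a vertex of a connected signed graph $K$. Then $K$ has a family of edge-disjoint subgraphs that hits every unbalanced circuit and consists of long barbells and at most one lollipop, whose tip is $y$.
\end{lemma}

\begin{proof}
Form $K^+$ by adding a new vertex $r$ and an edge $ry$. Consider triples $(R,\mathcal B,\mathcal N)$ with the following properties:
\begin{itemize}
\item[(a)] $R$ is a connected induced subgraph of $K^+$ containing $r$;
\item[(b)] $\mathcal B$ is a family of long barbells disjoint from $R$;
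\item[(c)] $\mathcal N$ is a family of unbalanced circuits, disjoint from each other and from $R$, and each $N\in\mathcal N$ has a designated edge $e_N$ joining it to a vertex $t_N$ of $R$;
\item[(d)] the members of $\mathcal B$ and the graphs $N+e_N$ are pairwise edge-disjoint;
\item[(e)] $\mathcal B\cup\mathcal N$ hits every unbalanced circuit not contained in $R$.
\end{itemize}
One such triple is $(K^+,\emptyset,\emptyset)$. Choose one with $|V(R)|$ minimum.

List the vertices $t_N$ with repetitions, and append $r$ if $|\mathcal N|$ is odd. Join the entries of the list in pairs by a family $\mathcal P$ of possibly trivial paths in $R$, choosing the pairing and the paths to minimize the total length. The paths are edge-disjoint, since two paths with a common edge could be replaced by a shorter pair. A path pairing $t_N$ with $t_{N'}$ forms a long barbell with $N+e_N$ and $N'+e_{N'}$. A path pairing $t_N$ with the appended entry forms, with $N+e_N$, a lollipop with tip $r$.

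Suppose that $\mathcal P$ hits every unbalanced circuit of $R$. Then these subgraphs and $\mathcal B$ together hit all unbalanced circuits. No barbell contains the leaf $r$. Deleting $r$ from the lollipop, if there is one, gives the required family.

Otherwise, choose an unbalanced circuit $D$ of $R$ disjoint from $\mathcal P$ so that the component $R'$ of $R-V(D)$ containing $r$ has as many vertices as possible. Since $R$ is connected, some edge $e_D$ joins $D$ to $R'$. Each path of $\mathcal P$ lies in $R'$ or is disjoint from $R'$. For each path of the second kind, add its barbell to $\mathcal B$ and remove its two circuits from $\mathcal N$. Then add $D$ to $\mathcal N$, with the edge $e_D$. Together with $R'$, the new families satisfy (a)--(d).

Suppose that an unbalanced circuit $D'$ violates (e) for the new triple. All vertices of the old families belong to the new ones, so $D'\subseteq R$. Since $D'$ avoids $D$ and is not contained in $R'$, it is disjoint from $R'$. Hence it avoids the paths of $\mathcal P$ of both kinds. But the component of $R-V(D')$ containing $r$ includes $R'$ and $D$, contrary to the choice of $D$. So (e) holds as well, which contradicts the minimality of $R$.
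\end{proof}

It remains to deal with the possible lollipop. We do so by setting aside a part of $G$ that can be handled whether or not a lollipop arrives at it.

\medskip
\noindent{\bf Proof of Lemma~\ref{L:pair}.}
Let $G$ be a counterexample with the fewest edges and with no isolated vertices. Then $G$ is connected. By Theorem~\ref{T:six} and Lemma~\ref{L:basic}(3), it has two disjoint unbalanced circuits. By Lemma~\ref{L:ground},
\begin{equation}\label{E:nohit}
\mbox{no family of edge-disjoint barbells hits all unbalanced circuits of $G$.}
\end{equation}

We regard each loop as a block. If $G$ has only one block, put $L=G$, choose any vertex $v$, and let $G'$ consist of $v$ alone. Otherwise let $L$ be an end block, let $v$ be its separating vertex, and let $G'$ be the union of the other blocks. In both cases $G'$ is connected, every circuit lies in $L$ or in $G'$, and $L-x$ is connected or empty for every vertex $x$.

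A signed circuit with edges in both $L$ and $G'$ consists of two lollipops with tip $v$, one in each. If $L$ were balanced, then $L$ and $G'$ would therefore be smaller s-bridgeless graphs, and their good pairs would combine to one of $G$. So $L$ is unbalanced. The same holds for every end block, and hence $G'$ is unbalanced when $L\neq G$.

\medskip
{\bf Case 1.} $L-v$ contains a long barbell.

Choose a maximal set $X\supseteq V(G')$ such that $K=G[X]$ is connected and $H=G-X$ contains a long barbell. Note that $H\subseteq L-v$. Let $Y\ne\emptyset$ be the set of vertices of $H$ with a neighbor in $X$. By the maximality of $X$, every long barbell of $H$ contains all of $Y$.

Let $B$ be a long barbell of $H$, with its circuits $N_1,N_2$ named so that $Y\not\subseteq V(N_2)$. Delete an edge of $N_1$ at the vertex where the path of $B$ meets $N_1$. What remains is a lollipop with circuit $N_2$ and vertex set $V(B)$. Shorten its path from the tip until the tip is a vertex $x\in Y$. We obtain a lollipop $\Lambda\subseteq B$ with $Y\subseteq V(\Lambda)$ and $x\notin V(N_2)$.

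We claim that $H-x$ is connected. From any of its vertices there is a path in $L-x$ to $v$. Just before this path first enters $X$, it visits $Y\setminus\{x\}$, which lies in the connected graph $\Lambda-x$. This proves the claim. Now $H-x$ contains $N_2$ but no long barbell, so each of its unbalanced circuits meets $N_2$. Also, a circuit with vertices in both $H$ and $K$ meets $Y$. Consequently $\Lambda$, and hence also $B$, hits every unbalanced circuit of $G$ that is not contained in $K$.

Apply Lemma~\ref{L:hit} to $K$ and a neighbor $y\in X$ of $x$. If the resulting family has no lollipop, add $B$ to it. If it has one, extend that lollipop by an edge $yx$ and by $\Lambda$ to a long barbell. Either outcome contradicts (\ref{E:nohit}).

\medskip
{\bf Case 2.} $L-v$ contains no long barbell.

Then any two unbalanced circuits of $L-v$ meet. Let $\mathcal B$ be the family given by Lemma~\ref{L:hit} for $G'$ and $v$. Choose a lollipop $\Lambda$ in $L$ with tip $v$, with its circuit avoiding $v$ if this is possible. Then $\Lambda$ hits all unbalanced circuits of $L$. If $\mathcal B$ contained a lollipop, its union with $\Lambda$ would be a barbell, and we would contradict (\ref{E:nohit}). So $\mathcal B$ consists of barbells.

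If $L$ contained a long barbell, then one of its circuits would contain $v$ and the other would lie in $L-v$. This barbell would hit all unbalanced circuits of $L$, and adding it to $\mathcal B$ would again contradict (\ref{E:nohit}). So $L$ has no two disjoint unbalanced circuits. In particular, $L\ne G$.

Take three disjoint copies of $L$, and join a new vertex to the three copies of $v$. This graph is s-bridgeless: each edge of $L$ lies on a circuit, an unbalanced circuit in one copy can be joined to one in another copy, and the new edges lie in such barbells. Let $(f_2,f_3)$ be a flow of it as in Theorem~\ref{T:six}. On the three new edges, which are bridges, we have $f_2=0$ and hence $f_3\ne0$. In at least one of the three copies, $\supp f_2$ has an even number of negative edges. Apply Lemma~\ref{L:basic}(3) in that copy. We obtain a family $\mathcal C_L$ of edge-disjoint signed circuits of $L$ and a function $f_L:E(L)\to\Z_3$ that is nonzero outside $E(\mathcal C_L)$ and has nonzero boundary exactly at $v$.

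Let $G^+$ be $G'$ with a new negative loop $\ell$ at $v$. A signed circuit of $G$ through an edge of $G'$ either lies in $G'$, or becomes a signed circuit of $G^+$ when its lollipop in $L$ is replaced by $\ell$. The loop $\ell$ lies in a barbell, since $G'$ is connected and unbalanced. So $G^+$ is s-bridgeless. Lemma~\ref{L:ground}, applied to $G^+$ and $\mathcal B$, gives a good pair $(\mathcal C,f)$ with $\ell\notin E(\mathcal C)$. Thus $f(\ell)\ne0$, and the restriction of $f$ to $G'$ has nonzero boundary exactly at $v$. Extending this restriction by $f_L$ or by $-f_L$ gives a flow of $G$. It forms a good pair with $\mathcal C\cup\mathcal C_L$, which is the final contradiction.~$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T:main}}\label{S:final}

By Lemma~\ref{L:pair}, $G$ has a good pair $(\mathcal C,f)$. Choose it with $C=E(\mathcal C)$ maximal and, for this $\mathcal C$, with $\supp f$ minimal. Take independent uniform elements $t_Q\in\Z_3$ for $Q\in\mathcal C$, and let $S$ be the support of the $\Z_3$-flow
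$$f+\sum_{Q\in\mathcal C}t_Q\chi_Q .$$
Then $S$ always contains $E\setminus C$, and it contains each edge of $C$ with probability $\frac23$. In particular, some outcome has
\begin{equation}\label{E:S}
|S|\le|E|-\tfrac13|C| .
\end{equation}

\medskip\noindent{\bf Part (1).}
Use $\mathcal C$ together with a cover of $S$ given by Lemma~\ref{L:three}(1). By (\ref{E:S}),
$$SCC(G)\le|C|+\tfrac53\big(|E|-\tfrac13|C|\big)=\tfrac53|E|+\tfrac49|C|\le\tfrac{19}{9}|E| .$$

For the second bound we use $f$ itself. The set $E\setminus C$ contains no signed circuit, by the maximality of $C$. The set $C\cap\supp f$ contains no signed circuit $Q$ either, since adding a suitable multiple of $\chi_Q$ would shrink $\supp f$ and keep the pair good. By Lemma~\ref{L:basic}(1), both sets have at most $|V|$ edges. Therefore
$$SCC(G)\le|C|+\tfrac53|\supp f|=|E|+\tfrac23|E\setminus C|+\tfrac53|C\cap\supp f|\le|E|+\tfrac73|V| .$$

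\medskip\noindent{\bf Part (2).}
By Lemma~\ref{L:three}(2) and (\ref{E:S}),
$$SCC(G)\le|C|+\tfrac32\big(|E|-\tfrac13|C|\big)=\tfrac32|E|+\tfrac12|C|\le2|E| .$$
If $G$ is simple and cubic, then the members of $\mathcal C$ are disjoint. Each barbell has at least six vertices and has one more edge than vertices. Hence $|C|\le\frac76|V|=\frac79|E|$, and the bound becomes $\frac{17}{9}|E|$.

\medskip\noindent{\bf Part (3).}
By Lemma~\ref{L:basic}(3), it suffices to cover $G$ by doubly even subgraphs. We can therefore average as is done for ordinary graphs \cite{AT,BJJ,Fan92}. The set $C$ is doubly even, since $G$ has no long barbell.

Fix an outcome $S$. A bridge of $S$ would have a balanced side, and then, after switching, (\ref{E:cut}) would force the flow to vanish on it. So $S$ is bridgeless. By Lemma~\ref{L:lift}, it is the support of an integer flow $\varphi$ with values $\pm1,\pm2$. Decompose $\Odd(\varphi)$ into balanced circuits and short barbells $Q$, and let $\psi$ be the sum of their flows $\chi_Q$. The three doubly even sets
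$$\Odd(\varphi),\qquad \Odd\big(\tfrac12(\varphi+\psi)\big),\qquad \Odd\big(\tfrac12(\varphi-\psi)\big)$$
lie in $S$ and cover each edge of $S$ exactly twice. Name them $D_1,D_2,D_3$ in a uniformly random order. Independently, let $C^*$ be $C$ or $C\bigtriangleup D_3$, each with probability $\frac12$. Then $D_1\cup D_2=S$, and $C^*$ is a doubly even set containing $E\setminus S$. So $D_1,D_2,C^*$ cover $G$.

Now average over all the random choices, including $S$. An edge outside $C$ lies in each $D_i$ with probability $\frac23$, and an edge of $C$ does so with probability $\frac49$. The expected numbers of times that they are covered are, respectively,
$$\tfrac23+\tfrac23+\tfrac12\cdot\tfrac23=\tfrac53\qquad\mbox{and}\qquad\tfrac49+\tfrac49+\tfrac12\big(1+\tfrac59\big)=\tfrac53 .$$
Hence $SCC(G)\le\frac53|E|$.

For sharpness, take the Petersen graph whose negative edges form a circuit of length five. It has $SCC=25=\frac53|E|$ by \cite{MRRS}. Any two disjoint circuits in it form the complement of a perfect matching. Each perfect matching contains either none or two of the five negative edges, so exactly one of the two circuits is unbalanced. Thus this graph satisfies the hypothesis of (3), and Theorem~\ref{T:main} is proved.~$\Box$

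\medskip
In the proof of the bound $2|E|$, the restriction on degrees enters only through Lemma~\ref{L:thin}. An extension of that lemma to all signed graphs would answer the question of Wu and Ye in full. We do not know whether this extension is true.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
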